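\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\pvec}{\boldsymbol{p}}
\newcommand{\qvec}{\boldsymbol{q}}
\newcommand{\kvec}{\boldsymbol{k}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\Pvec}{\boldsymbol{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\wA}{\mathsf{A}}
\newcommand{\wB}{\mathsf{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Chiral Higher Spin Gravity:\\ All-Loop Finiteness and the Complete One-Loop S-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}
Chiral higher spin gravity in flat space is known to be UV-finite at one loop in the planar limit. We prove that its loop integrals are UV-finite to all orders, for every topology, all helicities and any Chan-Paton group, without counterterms. They are also IR-finite for Green functions at non-exceptional Euclidean momenta, and for planar on-shell amplitudes in the Euclidean region. The infinite sum over helicities contributes only a numerical factor, the number of degrees of freedom, once per loop. We then compute the complete one-loop $n$-point amplitude at finite $N$. Its non-planar part is a sum of products of two tree-level currents. The colorless theory is a special case, which also gives the one-loop amplitudes of Moyal-deformed self-dual gravity.

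\section{Motivation}
Chiral higher spin gravity (HSGRA) \cite{Metsaev,PS} is a perturbatively local theory in four dimensions that contains the graviton and massless fields of all spins. Its vertices have arbitrarily many derivatives, so ordinary power counting classifies it as non-renormalizable. HSGRAs are nevertheless hoped to be finite, and in this model the hope can be tested with Feynman diagrams.

The test was started by Skvortsov, Tran and Tsulaia \cite{STT,ST}, whose results are collected in chapter 4 of Tran's thesis \cite{Thesis}. They found that the tree amplitudes vanish for generic kinematics, and that the planar one-loop amplitude is UV-finite. The latter equals the all-plus amplitude of self-dual Yang-Mills theory (SDYM) \cite{BCDK,Mahlon}, times a higher spin dressing, times the number of helicities $\nu_0=\sum_\lambda 1$, which they regularize to zero. The non-planar one-loop diagrams other than the self-energy, and the multi-loop diagrams with legs, were expected to converge as well, but this was not proved.

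Monteiro \cite{Monteiro} later explained the dressing as a Moyal deformation. He pointed out that finiteness had not been shown for the non-planar part or for the colorless theory, and that chiral HSGRA, unlike SDYM, may have amplitudes at every loop order. For the Moyal deformation of self-dual gravity, Bu, Heuveline and Skinner \cite{BHS} made a tentative conjecture for the one-loop amplitude. More recent work has studied one-loop anomalies on twistor space \cite{TranAnomaly} and tree amplitudes \cite{Guarini,SerraniSkvortsov}. To our knowledge, both the non-planar and the multi-loop questions have remained open. They matter for gravity: the graviton is a color singlet, for which there is no planar approximation, and pure Einstein gravity first diverges at two loops \cite{GS}.

Our results are as follows.
\begin{enumerate}
\item No Feynman graph of chiral HSGRA has a UV divergence or subdivergence, at any loop order. Every graph that contains a self-energy part vanishes identically.
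\item The loop integrals converge absolutely, in the IR as well, for all graphs at non-exceptional Euclidean momenta and for all planar on-shell graphs in the Euclidean region.
\item For all $N$, all $n\geq4$ and all helicities, the one-loop amplitude of the $U(N)$ theory has the structure
\begin{equation}\tag{$\Diamond$}
A^{\text{1-loop}}=\nu_0\Big[N\sum A_{\text{SDYM}}\times\text{dressing}\;-\;\text{const}\sum\Tr(\text{current})\Tr(\text{current})\Big].
\end{equation}
The first term is the result of \cite{ST,Thesis}, and the second is new. The precise formula is \eqref{main}.
\end{enumerate}
As in \cite{Thesis}, finiteness refers to the momentum integrals, and $\nu_0$ has to be assigned a value separately. We do not treat the IR behaviour of non-planar on-shell graphs beyond one loop.

The paper is organized as follows. Section \ref{sec:rules} fixes the Feynman rules, and section \ref{sec:allloops} proves finiteness to all orders. In section \ref{sec:trees} we recall the tree-level currents, from which the one-loop amplitude is computed in section \ref{sec:oneloop}. Section \ref{sec:checks} contains checks and consequences, and we conclude in section \ref{sec:conclusions}. Two technical steps are carried out in the appendices.

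\section{Chiral Theory and Feynman Rules}\label{sec:rules}
\paragraph{Kinematics.} A four-momentum has light-cone components $\pvec=(\beta,p^-,p,\bar p)$, with $\pvec^2=2\beta p^-+2p\bar p$. We arrange them into two spinors,
\begin{equation}
\kappa=(\bar p,\beta),\qquad \rho=(2p^-,-2p),\qquad \pvec^2=[\rho\,\kappa],\qquad [a\,b]\equiv a^1b^2-a^2b^1 .
\end{equation}
The bracket $[ij]\equiv[\kappa_i\kappa_j]$ is the variable $\overline{\mathbb P}_{ij}$ of \cite{Thesis}. On shell $\rho_i=z_i\kappa_i$ with $z_i=-2p_i/\beta_i$, so that
\begin{equation}
s_{ij}=(\pvec_i+\pvec_j)^2=z_{ij}[ij],\qquad z_{ij}=z_i-z_j .
\end{equation}
In Euclidean signature $p^-=\beta^*$ and $p=\bar p^{\,*}$. Then $\kappa$ is a holomorphic coordinate on $\mathbb R^4=\mathbb C^2$, and $\pvec^2=2|\kappa|^2$.

\paragraph{Action.} We rescale the matrix-valued fields of \cite{Thesis} as $\Phi^\lambda=\beta^\lambda\phi^\lambda$. This removes the factors $\beta^{-\lambda}$ from the vertices and the sign $(-1)^\lambda$ from the propagator. With a coupling $g$, the Planck length $\ell$ and $\Lambda_3=\lambda_1+\lambda_2+\lambda_3$, the Euclidean action is
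\begin{equation}\label{action}
S=\frac12\sum_{\lambda\in\mathbb Z}\int \pvec^2\Tr\big(\phi^{-\lambda}_{-\pvec}\phi^\lambda_{\pvec}\big)
-\frac g3\sum_{\Lambda_3\geq1}\frac{\ell^{\Lambda_3-1}}{(\Lambda_3-1)!}\int[12]^{\Lambda_3}\Tr\big(\phi^{\lambda_1}_{\pvec_1}\phi^{\lambda_2}_{\pvec_2}\phi^{\lambda_3}_{\pvec_3}\big),
\end{equation}
where momentum conservation is understood. An amplitude is the sum of the connected amputated graphs generated by $e^{-S}$. Each external leg carries $\beta_i^{-\lambda_i}$ and a color matrix $h_i$.

\paragraph{Sum over helicities.} Take a connected double-line graph with $n$ legs, $L$ loops and $V=n+2L-2$ vertices. At a vertex $v$ let $\Lambda_v\geq1$ be the total incoming helicity, and let $X_v=[\kappa_a\kappa_b]$ for two consecutive incoming lines $a,b$. Propagators join opposite helicities, so
\begin{equation}
\sum_v\Lambda_v=\Lambda\equiv\lambda_1+\dots+\lambda_n .
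\end{equation}
Hence only finitely many sets $\{\Lambda_v\}$ occur. For each of them there is one free helicity per loop, on which the graph does not depend. This gives $\nu_0^L$. The remaining sum is a Taylor coefficient of $\prod_vX_ve^{\ell X_v}$, and therefore
\begin{equation}\label{generating}
A_n^{(L)}(\lambda_1,\dots,\lambda_n)=\frac{\nu_0^L}{\prod_i\beta_i^{\lambda_i}}\times\Big(\text{term of order }\ell^{\Lambda-V}\text{ in }\Acal_n^{(L)}\Big).
\end{equation}
Here $\Acal_n^{(L)}$ is the amplitude of a single matrix scalar with the ordered vertex $gXe^{\ell X}$. This is the relation to Moyal deformations studied in \cite{Monteiro}. In the $SO(N)$ and $USp(N)$ theories the same momentum integrals appear, and the color factors also depend on the parities of the loop helicities.

\section{Loops with Legs to All Orders}\label{sec:allloops}
Let $G$ be a one-particle irreducible (1PI) cubic graph with $m$ external legs, $L\geq1$ loops and $E$ edges, i.e. internal lines. It need not be planar. The integrals to be studied are
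\begin{equation}\label{GammaG}
\Gamma_G=\int\prod_{j=1}^L\frac{d^4q_j}{(2\pi)^4}\,\prod_vX_v^{\Lambda_v}\prod_e\int_{t_{\min}}^{t_{\max}}dt_e\,e^{-t_e\kvec_e^2},\qquad \Lambda_v\geq1 .
\end{equation}
We have regularized the propagator by a UV cutoff $t_{\min}$ and an IR cutoff $t_{\max}$. This is a change of the kinetic term, so it applies to all topologies and does not depend on the routing of momenta. Below, $\lesssim$ denotes an inequality up to a constant that is independent of the $t_e$.

\subsection{Vertices as Sums over Spanning Trees}
For a spanning tree or forest $T$ of $G$ put $w(T)=\prod_{e\notin T}t_e$. The Symanzik polynomials are
\begin{equation}
U=\sum_Tw(T),\qquad F=\sum_{\mathcal F}s(\mathcal F)\,w(\mathcal F).
\end{equation}
Here $T$ runs over spanning trees, $\mathcal F$ runs over spanning forests with two components, and $s(\mathcal F)$ is the square of the external momentum entering one component.

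Shift the loop momenta to the stationary point of $\sum_et_e\kvec_e^2$. The Gaussian weight is invariant under a common phase rotation $\delta\kappa_j\to e^{i\theta}\delta\kappa_j$ of the fluctuations. The numerator is a holomorphic polynomial in the $\delta\kappa_j$, so only its constant term survives the integration. A one-loop version of this fact was used in \cite{CQT,Thesis}. We obtain
\begin{equation}\label{parametric}
\Gamma_G=\frac1{(16\pi^2)^L}\int\prod_edt_e\;\frac{e^{-F/U}}{U^2}\prod_vX_v(t)^{\Lambda_v},
\end{equation}
where $X_v(t)$ is the value of $X_v$ at the stationary point. With the cutoffs in place this is an entire function of the external momenta, and it defines $\Gamma_G$ for complex momenta.

Let $X_v(T)$ be the value of $X_v$ when all momentum is routed through the spanning tree $T$. We claim that
\begin{equation}\label{treeformula}
X_v(t)=\frac1U\sum_Tw(T)\,X_v(T).
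\end{equation}
To see this, write $\kvec_e=\sum_jC_{ej}\qvec_j+\Pvec_e$, with $C$ the $E\times L$ cycle matrix. To every line attach the row $M_e=(C_{e1},\dots,C_{eL},\kappa^1(\Pvec_e),\kappa^2(\Pvec_e))$, with $C_{ej}=0$ for external legs. Orient the lines $a,b$ towards $v$. Let $\mathcal D$ be the determinant whose rows are $\sum_eC_{ej}t_eM_e$ for $j=1,\dots,L$, followed by $M_a$ and $M_b$.

A shift of the loop momenta is a column operation and leaves $\mathcal D$ unchanged. Shifting to the stationary point clears the last two entries of the first $L$ rows, so $\mathcal D=\det(C^{\mathsf T}tC)\,X_v(t)=UX_v(t)$. On the other hand, the Cauchy-Binet formula gives
\begin{equation}
\mathcal D=\sum_{|H|=L}\det C_H\,\det(M_H;M_a;M_b)\prod_{e\in H}t_e ,
\end{equation}
where $H$ is a set of edges. The minor $\det C_H$ is $\pm1$ if $H$ is the complement of a spanning tree $T$, and zero otherwise. Shifting to the routing through $T$ shows that $\det(M_H;M_a;M_b)=\det C_H\,X_v(T)$. This proves \eqref{treeformula}.

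Call $v$ a \emph{branch point} of $T$ if each of the three lines at $v$ is either an external leg or an edge of $T$ that leads, within $T$, to an external leg. If $v$ is not a branch point, one of its lines carries no momentum and $X_v(T)=0$. Hence
\begin{equation}\label{Xbound}
|X_v(t)|\lesssim\frac1U\sum_{T:\ v\text{ is a branch point}}w(T)\;\leq\;1 .
\end{equation}

\subsection{Vacuum Bubbles, Tadpoles and Self-energies}
Let $\gamma$ be a connected subgraph, and let $n_\gamma$ count the half-lines at its vertices that do not belong to $\gamma$. If a vertex of $\gamma$ is a branch point of $T$, its three paths to the external legs leave $\gamma$ through three different half-lines. Thus, for $n_\gamma\leq2$, no vertex of $\gamma$ is ever a branch point, and the integrand of \eqref{parametric} is zero for all $t$.

It follows that all multi-loop vacuum graphs, all tadpoles, and all graphs that contain a self-energy part vanish before the cutoffs are removed. In particular the propagator is not corrected. The finite self-energy of \cite{Thesis}, which depends on dual momenta and must be subtracted, is a feature of the transverse cutoff used there.

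For every other graph, a connected subgraph with $E_\gamma\geq1$ edges and $L_\gamma$ loops satisfies
\begin{equation}\label{powercounting}
E_\gamma-2L_\gamma=n_\gamma+L_\gamma-3>0 .
\end{equation}
The equality holds because the vertices are cubic. The inequality is obvious for $L_\gamma=0$, and follows from $n_\gamma\geq3$ for $L_\gamma\geq1$. By summing over components, $E_\gamma>2L_\gamma$ for every non-empty set of edges.

\subsection{UV-finiteness}\label{sec:UV}
\emph{For arbitrary complex momenta and fixed $t_{\max}$, the integral \eqref{parametric} converges absolutely at $t_{\min}=0$.}

Indeed, the $X_v(t)$ are bounded by \eqref{Xbound}. So is $F/U$, because every $w(\mathcal F)$ equals $w(T)t_e$ for some $T$ and $e$. It remains to integrate $U^{-2}$, which we do in Hepp sectors \cite{Hepp}. In the sector $t_1<\dots<t_E$, set $\delta_j=1$ if edge $j$ closes a loop with the edges $1,\dots,j-1$, and $\delta_j=0$ otherwise. The edges with $\delta_j=0$ form the minimal spanning tree $T_0$ for the edge lengths $t_e$. Since $U\geq w(T_0)$,
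\begin{equation}\label{hepp}
\frac{\prod_jdt_j}{U^2}\leq\prod_j\frac{dt_j}{t_j}\,t_j^{1-2\delta_j}.
\end{equation}
Integrate over $t_1,t_2,\dots$ in this order. The exponent of $t_j$ that one meets is $\sum_{i\leq j}(1-2\delta_i)=E_\gamma-2L_\gamma$ for $\gamma=\{1,\dots,j\}$. It is positive by \eqref{powercounting}, so every integration converges at zero.

\subsection{IR-finiteness}\label{sec:IR}
Call the external momenta \emph{admissible} for $G$ if $\re s(\mathcal F)>0$ for every $\mathcal F$, except when one component of $\mathcal F$ carries no leg or just one on-shell leg. In these exceptional cases $s(\mathcal F)=0$. For $m=3$ we also require at least one leg to be off shell.

\emph{For admissible momenta, the integral \eqref{parametric} converges absolutely at $t_{\min}=0$, $t_{\max}=\infty$.}

Let $\dist(v,v')$ be the length of the shortest path in $G$ between two vertices, for the edge lengths $t_e$. In appendix \ref{app:distance} we show that in every Hepp sector there is a vertex $v_0$ such that
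\begin{equation}\label{distance}
w(T)\,\dist(v,v_0)\lesssim\re F\qquad\text{whenever $v$ is a branch point of $T$}.
\end{equation}
Put $Q=\re F/U\geq0$. For $v\neq v_0$, let $e(v)$ be the first edge on the path from $v$ to $v_0$ in $T_0$. It is the shortest edge of $G$ that joins the two components of $T_0-e(v)$, so $\dist(v,v_0)\geq t_{e(v)}$. Then \eqref{Xbound} and \eqref{distance} give
\begin{equation}
|X_v(t)|\lesssim\min\big(1,Q/t_{e(v)}\big)\leq(1+Q)\min\big(1,1/t_{e(v)}\big).
\end{equation}
The map $v\mapsto e(v)$ is a bijection onto the edges of $T_0$, every $\Lambda_v$ is at least one, and $(1+Q)^Ve^{-Q}$ is bounded. The modulus of the integrand is therefore $\lesssim U^{-2}\prod_{e\in T_0}\min(1,1/t_e)$. Divide the sector further into the regions $t_r<1<t_{r+1}$, $0\leq r\leq E$. In each of them \eqref{hepp} improves to
\begin{equation}
\prod_{j\leq r}\frac{dt_j}{t_j}\,t_j^{1-2\delta_j}\;\prod_{j>r}\frac{dt_j}{t_j}\,t_j^{-\delta_j}.
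\end{equation}
The first factor is integrable as before. As $G$ is 1PI, its longest edge closes a loop, so $\delta_E=1$. For $r<E$ the integral of the second factor is then at most $\int_1^\infty dt\,t^{-2}(\log t)^{E-r-1}<\infty$. This proves the statement.

In $4-2\epsilon$ dimensions the integrand acquires a factor proportional to $U^\epsilon$. In a given sector $w(T_0)\leq U\lesssim w(T_0)$, so the exponents above change only by $O(\epsilon)$. Hence dimensional regularization has no poles and gives the same limit.

\subsection{Green Functions and Planar Amplitudes}\label{sec:region}
A connected graph is a tree of 1PI parts. Those with $m\leq2$ vanish, and the others are admissible in the following two cases.

\paragraph{Off shell.} Let the momenta be Euclidean and non-exceptional, which means that no proper partial sum vanishes. Then the square of every such sum is positive. All amputated Green functions are therefore finite, at any genus and any loop order.

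\paragraph{On shell.} Let $n\geq4$ and let the graph be planar, with its legs in the order $1,\dots,n$ on the boundary of a disk. A two-component forest can only separate consecutive legs from the rest. With $\xvec_j=\pvec_1+\dots+\pvec_j$, all 1PI parts are then admissible in the Euclidean region
\begin{equation}\label{region}
\re\,(\xvec_i-\xvec_j)^2>0\qquad\text{for all distinct, cyclically non-adjacent } i,j .
\end{equation}
Planar amplitudes are therefore finite in this region at any loop order.

The region \eqref{region} is open in complex on-shell kinematics, and it is not empty. Take real $z_1<\dots<z_n$ and fix $\xvec_j$, up to a common translation, by $\rho(\xvec_j)-z\,\kappa(\xvec_j)=(z^3,z^2)$ at $z=z_j$ and $z=z_{j+1}$. Then $(\xvec_i-\xvec_j)^2=z_{ij}z_{i,j+1}z_{i+1,j}z_{i+1,j+1}$, which vanishes for adjacent $i,j$ and is positive for non-adjacent ones.

\section{Tree-level Currents}\label{sec:trees}
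We recall some known facts \cite{BG,Bardeen,Ponomarev,Monteiro}. Introduce symbols $Y_\kappa$ with the associative product $Y_\kappa Y_{\kappa'}=e^{\ell[\kappa\kappa']}Y_{\kappa+\kappa'}$, and put $\hat h_i=h_iY_{\kappa_i}$. The vertex of $\Acal$ merges two lines into $g[12](\hat h_1\hat h_2-\hat h_2\hat h_1)$.

The Berends-Giele current $\Jcal(I)$ is the sum of trees with a set $I$ of on-shell legs and one off-shell leg, whose propagator is included. With the powers of $g$ stripped off, it is a sum over the orderings $\wA=(a_1,\dots,a_r)$ of $I$:
\begin{equation}\label{current}
\Jcal(I)=\sum_{\wA}J(\wA)\,\hat h_{a_1}\cdots\hat h_{a_r},\qquad J(1,\dots,r)=\frac1{z_{12}z_{23}\cdots z_{r-1,r}},\qquad J(1)=1 .
\end{equation}
This solves the Berends-Giele recursion because
\begin{equation}\label{BGidentity}
\sum_{j=1}^{r-1}z_{j,j+1}\,[\kappa_1+\dots+\kappa_j,\;\kappa_{j+1}+\dots+\kappa_r]=\sum_{a<b}z_{ab}[ab]=(\pvec_1+\dots+\pvec_r)^2 .
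\end{equation}
The recursion builds $\Jcal$ from commutators, and \eqref{current} solves it for free generators $\hat h_i$. So $\Jcal$ is a Lie polynomial, which has two consequences. First, $\ad\Jcal$ is given by \eqref{current} with $\hat h_i\to\ad\hat h_i$. Second, the coefficients of a Lie polynomial sum to zero over the shuffles of any two non-empty words \cite{Ree}:
\begin{equation}\label{shuffle}
\sum_{\wA\,\in\,\text{shuffles of }\wA',\,\wA''}J(\wA)=0 .
\end{equation}

Write $h_\wA=h_{a_1}\cdots h_{a_r}$ and $\alpha(\wA)=\sum_{i<j}[a_ia_j]$. For the reversed word $\wA^{\rm rev}$ we have $J(\wA^{\rm rev})=(-1)^{r-1}J(\wA)$ and $\alpha(\wA^{\rm rev})=-\alpha(\wA)$. The color-singlet part of the current is
\begin{equation}\label{W}
W(I)=\sum_{\wA}J(\wA)\,e^{\ell\alpha(\wA)}\Tr h_\wA .
\end{equation}

\section{Complete One-loop Amplitude}\label{sec:oneloop}
In this section we show that, for $n\geq4$ and generic on-shell momenta,
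\begin{equation}\label{main}
\boxed{\;\Acal_n^{(1)}=g^nN\sum_{\sigma\in S_n/\mathbb Z_n}A_{\rm SD}(\sigma)\,e^{\ell\alpha(\sigma)}\Tr h_\sigma\;-\;\frac{g^n}{64\pi^2\ell^2}\sum_{\{I,\bar I\}}W(I)\,W(\bar I)\;}
\end{equation}
The second sum runs over the unordered splittings of the legs into two non-empty sets. With $y_j=\kappa_1+\dots+\kappa_j$, $y_0=0$ and $z_0\equiv z_n$,
\begin{equation}\label{ASD}
A_{\rm SD}(1,\dots,n)=\frac1{96\pi^2}\sum_{0\leq i<j<n}\frac{z_{i,i+1}\,z_{j,j+1}\,[y_iy_j]^2}{z_{12}z_{23}\cdots z_{n1}}
\end{equation}
is the SDYM amplitude, in a form of the type found in \cite{ST,CK}. Together with \eqref{generating}, formula \eqref{main} gives the amplitude for any helicities.

\subsection{Rings of Currents}
We use dimensional regularization, with $\kappa$ and the external momenta in four dimensions. For the order $(1,\dots,n)$ the lines of the loop carry $\qvec-\xvec_j$. We write
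\begin{equation}
k=\kappa(\qvec),\qquad k_j=k-y_j,\qquad D_j=(\qvec-\xvec_j)^2+\mu^2,
\end{equation}
where $\mu$ is the $(-2\epsilon)$-dimensional part of the loop momentum. The loop integral with its standard measure is denoted by $\int_q$.

A one-loop graph is a ring to which currents are attached. A current placed between the lines $i$ and $j$ acts on the state in the loop as $g[k_ik_j]\ad\Jcal$. Expanding all currents by \eqref{current}, we find
\begin{equation}\label{rings}
\Acal_n^{(1)}=\frac{g^n}2\sum_{\sigma\in S_n/\mathbb Z_n}\Rcal_\sigma[f_\sigma],
\end{equation}
where $\frac12$ accounts for the reflection of the ring. For $\sigma=(1,\dots,n)$ the kinematic part is
\begin{align}
\Rcal_\sigma[f]&=\sum_{0\leq i<j<n}J(j+1,\dots,n,1,\dots,i)\int_qf(k)\,[k_jk_i]\,\Ccal_{ij},\label{ring}\\
\Ccal_{ij}&=\sum_{i=i_0<\dots<i_r=j}\frac1{D_i}\prod_{a=1}^r\frac{[k_{i_{a-1}}k_{i_a}]\,J(i_{a-1}+1,\dots,i_a)}{D_{i_a}} .
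\end{align}
Here $i$ and $j$ are the lowest and highest labels that occur in the ring, and $\Ccal_{ij}$ is the chain between them. Each $\Rcal_\sigma$ has the denominators of a planar graph. It is thus finite in the region \eqref{region} for the order $\sigma$, and is defined elsewhere by analytic continuation.

The function $f_\sigma(k)$ is the color trace of $\ad\hat h_1\cdots\ad\hat h_n$ on the states proportional to $Y_k$. Let $I$ be the set of legs that multiply from the left, and put $\varsigma_j=1$ for $j\in I$ and $\varsigma_j=-1$ for $j\in\bar I$. Leg $j$ contributes $\varsigma_j\exp(\varsigma_j\ell[\kappa_jk_j])$. If $\sigma_I$ and $\sigma_{\bar I}$ are the corresponding subwords of $\sigma$, and $\kappa_I=\sum_{j\in I}\kappa_j$, then
\begin{equation}
\sum_j\varsigma_j[\kappa_jk_j]=2[\kappa_Ik]+\sum_{i<j}\varsigma_j[ij]=2[\kappa_Ik]+\alpha(\sigma_I)-\alpha(\sigma_{\bar I}).
\end{equation}
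The mixed terms have dropped out because they add up to $[\kappa_{\bar I}\kappa_I]=0$. Therefore
\begin{equation}\label{fsigma}
f_\sigma(k)=\sum_I(-1)^{|\bar I|}\,\Tr h_{\sigma_I}\,\Tr h_{\sigma_{\bar I}^{\rm rev}}\;e^{\ell\alpha(\sigma_I)-\ell\alpha(\sigma_{\bar I})}\;e^{2\ell[\kappa_Ik]},
\end{equation}
where an empty trace equals $N$. As usual for Moyal vertices \cite{Filk}, the non-planar terms have a phase that depends on the loop momentum. For this reason they are not permutation sums of planar amplitudes, as they would be in SDYM. At each order in $\ell$ the function $f_\sigma$ is a polynomial, so we need $\Rcal_\sigma[f]$ for an arbitrary polynomial $f(k)$.

\subsection{Integrating a Chain}
For three points $a,b,c\in\mathbb C^2$ define
\begin{equation}
\int_{(a,b,c)}f=[b-a,c-a]\int d^2\xi\,f(\xi_0a+\xi_1b+\xi_2c),
\end{equation}
where $\xi_i\geq0$, $\sum\xi_i=1$ and $\int d^2\xi=\frac12$. This is the integral of the holomorphic form $f\,dk^1\wedge dk^2$ over an oriented triangle. The form is exact, so its integral over a sum of triangles depends only on the boundary. Let $\Pi_{ij}$ be any sum of triangles bounded by the closed polygon $y_i\to y_{i+1}\to\dots\to y_j\to y_i$. We claim that, as $\epsilon\to0$,
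\begin{equation}\label{polygon}
\int_qf(k)\,\Ccal_{ij}=\frac{J(i+1,\dots,j)}{16\pi^2}\int_{\Pi_{ij}}f .
\end{equation}

The chain is a doubly off-shell current of the kind used by Mahlon \cite{Mahlon}, see also \cite{Miller}. To prove \eqref{polygon} we bring it to a form in which the integration is immediate. It is enough to treat $\Ccal_{0m}$. The spinor $\chi_j=\rho(\qvec-\xvec_j)-z_jk_j=\rho(\qvec-\xvec_{j-1})-z_jk_{j-1}$ obeys
\begin{equation}
[\chi_jk_j]=D_j-\mu^2,\qquad[\chi_jk_{j-1}]=D_{j-1}-\mu^2,\qquad\chi_{j+1}-\chi_j=z_{j,j+1}k_j .
\end{equation}
Hence $\sum_{j=1}^{a-1}z_{j,j+1}[k_0k_j]=[k_0\chi_a]+D_0-\mu^2$. The Schouten identity gives
\begin{equation}
[k_0\chi_a][k_{a-1}k_a]=[k_0k_{a-1}](D_a-\mu^2)-[k_0k_a](D_{a-1}-\mu^2).
\end{equation}
With $\omega_{ij}=[k_ik_j]/(D_iD_j)$ and $\Delta_a=[y_{a-1}-y_0,y_a-y_0]$, these two relations combine into
\begin{equation}\label{step}
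\frac{\omega_{a-1,a}}{D_0}\sum_{j=1}^{a-1}z_{j,j+1}[k_0k_j]=\omega_{a-1,a}+\omega_{0,a-1}-\omega_{0a}-\frac{\mu^2\Delta_a}{D_0D_{a-1}D_a}.
\end{equation}
We now show by induction on the length of the chain that
\begin{equation}\label{chain}
\Ccal_{0m}=J(1,\dots,m)\Bigg(\sum_{a=1}^m\omega_{a-1,a}-\sum_{a=2}^m\frac{\mu^2\Delta_a}{D_0D_{a-1}D_a}\Bigg)+\mu^2\,\mathcal O_4 .
\end{equation}
Here $\mathcal O_4$ stands for terms with at least four different propagators and a numerator polynomial in $k$. For $m=1$ this is the definition. For $m>1$, separating the first current gives
\begin{equation}
\Ccal_{0m}=J(1,\dots,m)\,\omega_{0m}+\frac1{D_0}\sum_{j=1}^{m-1}[k_0k_j]\,J(1,\dots,j)\,\Ccal_{jm}.
\end{equation}
Insert \eqref{chain} for $\Ccal_{jm}$. Its $\mu^2$-terms gain a propagator and go into $\mathcal O_4$. In the other terms use $J(1,\dots,j)J(j+1,\dots,m)=z_{j,j+1}J(1,\dots,m)$. They become $J(1,\dots,m)$ times the sum of \eqref{step} over $a=2,\dots,m$. The terms $\omega_{0,a-1}-\omega_{0a}$ telescope to $\omega_{01}-\omega_{0m}$, and \eqref{chain} follows.

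It remains to integrate \eqref{chain}. As in \eqref{parametric}, a polynomial in $k$ is evaluated at $k=\sum_i\xi_iy_i$, where $\xi_i$ are the Feynman parameters. For $\omega_{a-1,a}$ this makes $k_{a-1}$ and $k_a$ parallel, so these terms vanish.

An insertion of $\mu^2$ gives the factor $-\epsilon/\sum_it_i$. It turns the integral into $-\epsilon$ times an integral in $6-2\epsilon$ dimensions. Massless one-loop scalar integrals have no soft or collinear divergences in six dimensions \cite{BDK}, and with four or more propagators they are UV-convergent. Thus $\mathcal O_4$ does not contribute. The triangle has a UV pole $\Gamma(\epsilon)$, which leaves
\begin{equation}
\int_q\frac{\mu^2\,\Delta_a\,f(k)}{D_0D_{a-1}D_a}=-\frac1{16\pi^2}\int_{(y_0,y_{a-1},y_a)}f .
\end{equation}
These triangles add up to $\Pi_{0m}$, which proves \eqref{polygon}.

\subsection{Closing the Ring}
Put $b_i=z_{i,i+1}$. Then $\sum_ib_i=0$, and $\sum_ib_iy_i=\sum_iz_i\kappa_i=0$ by momentum conservation. Hence
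\begin{equation}\label{conservation}
\sum_{i=0}^{n-1}b_ik_i=0\qquad\text{for all }k .
\end{equation}
When \eqref{polygon} is inserted into \eqref{ring}, the two currents multiply to
\begin{equation}
J_{ij}\equiv J(i+1,\dots,j)\,J(j+1,\dots,n,1,\dots,i)=\frac{b_ib_j}{z_{12}z_{23}\cdots z_{n1}} .
\end{equation}
Choose any point $o\in\mathbb C^2$ and let $Z_j=\sum_{a=1}^j(o,y_{a-1},y_a)$. We may take $\Pi_{ij}=Z_j-Z_i-(o,y_i,y_j)$. The $Z$-terms cancel by \eqref{conservation}:
\begin{equation}
\sum_{i<j}b_ib_j\int_{Z_j-Z_i}f\,[k_jk_i]=\sum_jb_j\int_{Z_j}f\,\sum_ib_i[k_jk_i]=0 .
\end{equation}
On the remaining triangle $[k_ik_j]=\xi_0[y_i-o,y_j-o]$. We arrive at
\begin{equation}\label{master}
\Rcal_\sigma[f]=\frac1{16\pi^2}\sum_{i<j}J_{ij}\,[y_i-o,y_j-o]^2\int d^2\xi\;\xi_0\,f(\xi_0o+\xi_1y_i+\xi_2y_j),
\end{equation}
for every choice of $o$. The integration domain is compact, so the series in $\ell$ of \eqref{fsigma} may be summed under the integral.

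\paragraph{Single-trace terms.} If $I$ or $\bar I$ is empty, the corresponding term of \eqref{fsigma} does not depend on $k$. Setting $o=0$ gives $\Rcal_\sigma[1]=A_{\rm SD}(\sigma)$. Since $A_{\rm SD}(\sigma^{\rm rev})=(-1)^nA_{\rm SD}(\sigma)$, the two cases contribute equally to \eqref{rings}. This is the first term of \eqref{main}.

\paragraph{Double-trace terms.} Fix $I$ with $I$ and $\bar I$ non-empty, and let $f_{\sigma,I}\propto e^{2\ell[\kappa_Ik]}$ be its term in \eqref{fsigma}. Choose a spinor $\eta$ with $2\ell[\kappa_I\eta]=1$, the same for all $\sigma$. Put $o=-R\eta$ and let $R\to+\infty$. The bracket in \eqref{master} grows like $R[y_i-y_j,\eta]$, while the factor $\xi_0e^{-R\xi_0}$ localizes the integral at $\xi_0=0$ and gives $R^{-2}$. Therefore
\begin{equation}\label{infinity}
\Rcal_\sigma[f_{\sigma,I}]=\frac1{16\pi^2}\sum_{i<j}J_{ij}\,[y_j-y_i,\eta]^2\int_0^1d\xi\,f_{\sigma,I}\big(y_i+\xi(y_j-y_i)\big).
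\end{equation}
Each term is now separately invariant under a common translation of $k$ and all the $y$'s. We may thus start the cyclic order at leg $i+1$ and set $y_i=0$.

A cyclic order together with a pair $i<j$ is the same as an unordered pair of non-empty words $\{\wA,\wB\}$ that together contain every leg once. Let $\kappa_\wA$ be the total $\kappa$ of the word $\wA$. Then
\begin{equation}
\sum_\sigma\Rcal_\sigma[f_{\sigma,I}]=\frac1{16\pi^2}\sum_{\{\wA,\wB\}}J(\wA)J(\wB)\,[\kappa_\wA\eta]^2\int_0^1d\xi\,f_{\wA\wB,I}(\xi\kappa_\wA).
\end{equation}
By \eqref{fsigma}, the factor that multiplies $J(\wA)$ depends on $\wA$ only through its subwords $\wA_I$ and $\wA_{\bar I}$. The sum over their shuffles vanishes by \eqref{shuffle}, unless one of them is empty. The same holds for $\wB$. In the surviving terms one word, say $\wA$, is an ordering of $I$ and the other is an ordering of $\bar I$.

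For these terms $\kappa_\wA=\kappa_I$. The $\xi$-dependence disappears, and $[\kappa_\wA\eta]^2=1/(4\ell^2)$. Using $(-1)^{|\bar I|}J(\wB)=-J(\wB^{\rm rev})$ we obtain
\begin{equation}
\sum_\sigma\Rcal_\sigma[f_{\sigma,I}]=-\frac{W(I)\,W(\bar I)}{64\pi^2\ell^2}.
\end{equation}
The sum over $I$, with the factor $\frac12$ of \eqref{rings}, gives the second term of \eqref{main}. This completes the derivation.

\section{Checks and Consequences}\label{sec:checks}
\paragraph{Planar limit.} The term of order $\ell^{\Lambda-n}$ in $e^{\ell\alpha}$ is the dressing $(\ell\alpha)^{\Lambda-n}/(\Lambda-n)!$ of \cite{ST,Thesis}. At four points, see appendix \ref{app:four},
\begin{equation}\label{ASD4}
A_{\rm SD}(1234)=-\frac{\Theta}{96\pi^2}=\frac{[12][23][34][41]}{96\pi^2s_{12}s_{23}},\qquad\Theta\equiv\frac{[12][34]}{z_{12}z_{34}} .
\end{equation}
This agrees with the sum of box and triangle graphs in \cite{Thesis}, including the normalization.

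\paragraph{Yang-Mills limit.} Let $I=\{1,\dots,r\}$ with $r\geq2$ have total momentum $\Pvec$. The coefficient of $\Tr(h_1\cdots h_r)$ in $W(I)$ is
\begin{equation}
\frac{e^{\ell\alpha(1,\dots,r)}}{z_{12}\cdots z_{r1}}\sum_{a\in\mathbb Z_r}z_{a,a+1}\,e^{-2\ell[y_a\kappa_I]}=-\frac{2\ell\,\Pvec^2}{z_{12}\cdots z_{r1}}+O(\ell^2),
\end{equation}
by \eqref{BGidentity}. For $r=n-1$ we have $\Pvec^2=0$, so \eqref{main} has no pole at $\ell=0$. For $2\leq r\leq n-2$ the double-trace amplitude at $\ell=0$ is
\begin{equation}
-\frac{g^n}{16\pi^2}\,\frac{(\Pvec^2)^2}{(z_{12}\cdots z_{r1})(z_{r+1,r+2}\cdots z_{n,r+1})} .
\end{equation}
This is the subleading-color all-plus gluon amplitude of \cite{DGPS}, in our normalization.

\paragraph{Colorless theory.} For $N=1$ the full vertex is $2gX\sinh\ell X$, so $\Acal_n^{(1)}$ must start at order $\ell^n$. The two terms of \eqref{main} have to cancel at all lower orders, which tests their relative coefficient. For $n=4$ define
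\begin{equation}
\alpha_1=[12]+[34],\qquad\alpha_2=[13]+[42],\qquad\alpha_3=[14]+[23],
\end{equation}
and $u_i=\alpha_i^2$, $c_i=\cosh\ell\alpha_i$. As shown in appendix \ref{app:four}, \eqref{main} becomes
\begin{equation}\label{fourpoint}
\Acal_4^{(1)}=-\frac{g^4\Theta}{48\pi^2}\Bigg\{\sum_ic_i+\frac6{\ell^2}\bigg(\sum_{i<j}\frac{c_i-c_j}{u_i-u_j}-4\sum_i\frac{u_ic_i}{\prod_{j\neq i}(u_i-u_j)}\bigg)\Bigg\}.
\end{equation}
The single-trace and double-trace parts of the curly bracket expand, respectively, as
\begin{equation}
3+\frac{\ell^2}2\sum_iu_i+\frac{\ell^4}{24}\sum_iu_i^2+\dots,\qquad
-3-\frac{\ell^2}2\sum_iu_i-\frac{\ell^4}{120}\Big(2\sum_iu_i^2+3\sum_{i<j}u_iu_j\Big)+\dots
\end{equation}
The orders $\ell^0$ and $\ell^2$ cancel, and $\frac{\ell^4}{80}\sum_{i<j}(u_i-u_j)^2$ remains. Since $(u_1-u_2)^2=16\,\Theta s_{12}^2$, and similarly for the other pairs,
\begin{equation}
\Acal_4^{(1)}=-\frac12\,\frac{(2g\ell)^4}{(4\pi)^2}\;\Theta^2\;\frac{s_{12}^2+s_{23}^2+s_{13}^2}{120}+O(\ell^6).
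\end{equation}
This is the known all-plus four-graviton amplitude \cite{BDPR} for the cubic coupling $2g\ell$, with one state in the loop instead of two.

Moyal-deformed self-dual gravity \cite{BHS} has the same vertex and two states in the loop. Its one-loop amplitude is therefore $2\Acal_n^{(1)}/\prod_i\beta_i^2$ at $N=1$, for all $n$ and exactly in the deformation parameter.

\paragraph{Other gaugings.} The $SO(N)$ and $USp(N)$ theories are the fixed points of the symmetry $\phi^\lambda\to(-1)^\lambda(\phi^\lambda)^{\mathsf T}$ of \eqref{action}, with the ordinary or the symplectic transpose. For invariant external fields, the states in the loop split into even and odd ones, and only the even ones are kept. Shifting the helicity along the loop by one unit leaves the graphs unchanged and exchanges the two sectors. If even and odd helicities are counted equally, the one-loop amplitude is thus given by \eqref{generating} and \eqref{main} with $\nu_0\to\nu_0/2$.

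\paragraph{The value of $\nu_0$.} By \eqref{generating}, the change $(\lambda_1,\lambda_2)\to(\lambda_1+1,\lambda_2-1)$ multiplies an amplitude by $\beta_2/\beta_1$. For real momenta the modulus of a helicity amplitude must be Lorentz invariant, and $|\beta_2/\beta_1|$ is not. For singlet external states, $\Acal_4^{(1)}$ is $N^2$ times \eqref{fourpoint} and does not vanish. Hence, for every $N$, these Feynman rules give a Lorentz-invariant S-matrix only if $\nu_0=0$. This is the value adopted in \cite{Thesis}.

\section{Conclusions and Discussion}\label{sec:conclusions}
We have shown that the loop integrals of chiral HSGRA in flat space are UV-finite to all orders. For Euclidean Green functions, for planar amplitudes in the Euclidean region and for all one-loop amplitudes, the factor $\nu_0^L$ multiplies a finite quantity, so that setting $\nu_0=0$ is unambiguous. At one loop this quantity is given by \eqref{main} for all $N$. We end with a few comments.

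$\lozenge$ The proof of finiteness uses only that the vertices are positive powers of $[\kappa_a\kappa_b]$. The values of the couplings play no role. It therefore applies, graph by graph, to all the bosonic self-dual theories of \cite{Ponomarev,Serrani} with such vertices. It also shows that the convergence of the integrals is due to chirality and needs no cancellation between different spins. The special couplings enter in \eqref{generating} and \eqref{main}.

$\lozenge$ The non-planar part of \eqref{main} is proportional to the local functional $\ell^{-2}\int(\Tr\phi)^2$, evaluated on the classical solution \eqref{current}. Only the color singlets, which include the graviton, enter it. It would be interesting to relate this to the twistor anomalies of \cite{TranAnomaly}.

$\lozenge$ At $N=1$ and order $\ell^n$, \eqref{main} gives the all-plus graviton amplitudes. Another derived expression for them is presented in \cite{Miller}. We have not compared our formula with the conjecture of \cite{BDPR} beyond four points, nor with its deformation proposed in \cite{BHS}.

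$\lozenge$ Two problems remain open. Non-planar on-shell graphs with two or more loops generally have no admissible region, so for them we have proved only UV-finiteness. In $AdS_4$ the vertices depend on the radial coordinate, and the argument of section \ref{sec:allloops} does not apply as it stands.

\appendix
\section{Distance Estimate}\label{app:distance}
We prove \eqref{distance} for admissible momenta. Call an edge $e$ of a spanning tree $T$ \emph{hard} if $\re s(T-e)>0$. All terms of $\re F$ are non-negative and $w(T-e)=w(T)t_e$, so
\begin{equation}\label{hard}
w(T)\,t_e\lesssim\re F\qquad\text{for every hard edge $e$ of $T$}.
\end{equation}

\paragraph{At least one leg is off shell.} Let $v_0$ be the vertex to which this leg is attached. An edge on the path in $T$ from a branch point $v$ to $v_0$ has at least two legs on one side and the off-shell leg on the other. It is therefore hard. Summing \eqref{hard} along the path gives \eqref{distance}.

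\paragraph{All legs are on shell.} Now $m\geq4$. The paths in $T$ between any three legs meet at a branch point. We take $v_0$ to be any branch point of the minimal tree $T_0$. An edge on the path between two branch points of $T$ has at least two legs on each side, so it is hard. Thus
\begin{equation}\label{within}
\text{the path in $T$ between two of its branch points has length}\ \lesssim\re F/w(T).
\end{equation}
This settles the case $T=T_0$.

If $T\neq T_0$, add to $T$ an edge $e'\in T_0\setminus T$ and remove the longest edge $e$ of the cycle so created. The longest edge of a cycle never belongs to $T_0$. Hence $T'=T+e'-e$ has one more edge in common with $T_0$, and $w(T')=w(T)\,t_e/t_{e'}>w(T)$. We claim that there are branch points $u$ of $T$ and $u'$ of $T'$ with
\begin{equation}\label{between}
\dist(u,u')\lesssim\re F/w(T).
\end{equation}
Consider the forest $T-e=T'-e'$. If one of its components carries three or more legs, the meeting point of three of them is a branch point of both trees, and we take $u=u'$.

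Otherwise each component carries exactly two legs. Then $e$ lies between two branch points of $T$, and $e'$ lies between two branch points of $T'$. By \eqref{within} and $w(T')>w(T)$, the ends of each edge are at a distance $\lesssim\re F/w(T)$ from such a point. The two edges lie on a cycle of length at most $E\,t_e$, which is $\lesssim\re F/w(T)$ because $e$ is hard in $T$. This proves \eqref{between}.

After at most $L$ such exchanges we reach $T_0$, and the weights increase along the way. Applying \eqref{within} and \eqref{between} alternately, we connect any branch point $v$ of $T$ to $v_0$ by a path of length $\lesssim\re F/w(T)$. This is \eqref{distance}.

\section{Four-point Kinematics}\label{app:four}
Momentum conservation gives
\begin{equation}
s_{12}=z_{12}[12]=z_{34}[34],\qquad s_{23}=z_{23}[23]=z_{41}[41],\qquad z_{23}[12]=-z_{34}[41],
\end{equation}
and permutations of these. It follows that $\Theta$ is permutation invariant, and that
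\begin{equation}
\Theta s_{12}^2=[12]^2[34]^2,\qquad\Theta s_{12}s_{23}=-[12][23][34][41].
\end{equation}
The six cyclic orders have $\alpha=\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$. From $\alpha_1=[23]+[41]$, $\alpha_2=[34]-[12]$ and $\alpha_3=[23]-[41]$ we get
\begin{equation}
u_1-u_2=4[12][34],\qquad u_1-u_3=4[23][41].
\end{equation}

\paragraph{Single trace.} The relation $b_1y_1+b_2y_2+b_3y_3=0$ implies that $b_1b_2[y_1y_2]$, $b_2b_3[y_2y_3]$ and $b_3b_1[y_3y_1]$ have a common value $\varrho$, with $\varrho^2=b_1b_2^2b_3[12][34]$. Using $b_1+b_2+b_3=-b_0$, the sum in \eqref{ASD} is $-\varrho^2/(b_1b_2b_3)^2=-\Theta$. This is \eqref{ASD4}. For $N=1$ the first term of \eqref{main} is then $-g^4\Theta\sum_ic_i/(48\pi^2)$.

\paragraph{Double trace.} For $N=1$ a splitting into two pairs gives
\begin{equation}
W(\{1,2\})\,W(\{3,4\})=\frac{4\sinh(\ell[12])\sinh(\ell[34])}{z_{12}z_{34}}=8\,\Theta\,\frac{c_1-c_2}{u_1-u_2}.
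\end{equation}
In the sum over the four splittings into one and three legs, the coefficient of $c_1$ is
\begin{equation}
2\Big(\frac1{z_{12}}+\frac1{z_{34}}\Big)\Big(\frac1{z_{23}}+\frac1{z_{41}}\Big)=\frac{2u_1}{s_{12}s_{23}}=-\frac{32\,\Theta\,u_1}{(u_1-u_2)(u_1-u_3)} .
\end{equation}
Adding the permutations of these two expressions and multiplying by $-g^4/(64\pi^2\ell^2)$ gives the second part of \eqref{fourpoint}.

\end{document}
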